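\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Claim}[2]{\par\medskip\noindent{\sc Claim #1:} {\sl #2}\par\smallskip\noindent{\em Proof:}\ }
\newcommand{\eclaim}[1]{\hfill$\Diamond$~{\scriptsize\tt Claim #1}\par\medskip}
\newcommand{\fin}{\hfill$\diamondsuit$}
\newcommand{\parag}[1]{\paragraph*{\em #1}}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\ZD}{{\mathbb Z^D}}
\newcommand{\dB}{\mathbb B}\newcommand{\dY}{\mathbb Y}\newcommand{\dT}{\mathbb T}
\newcommand{\sA}{\mathcal A}
\newcommand{\gA}{\mathfrak A}\newcommand{\gB}{\mathfrak B}\newcommand{\gC}{\mathfrak C}
\newcommand{\gE}{\mathfrak E}\newcommand{\gG}{\mathfrak G}\newcommand{\gO}{\mathfrak O}
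\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\fe}{\mathsf e}\newcommand{\fm}{\mathsf m}\newcommand{\fn}{\mathsf n}\newcommand{\fv}{\mathsf v}
\newcommand{\Q}{\mathbf Q}\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\epsilon}

\title{Higher-order dislocations in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gA\subset\sA^{\ZD}$ be a subshift which is mapped onto itself by a cellular automaton. Under a transitivity hypothesis, Pivato showed that a boundary between two generic $\gA$-admissible domains survives forever if an almost everywhere continuous eigenfunction takes different values on its two sides. We replace the eigenfunction by an equivariant map into an arbitrary minimal distal system, and determine exactly when the conclusion holds: two phases force persistence if and only if some nilfactor separates them. For any other pair of phases, a fixed twelve-state automaton erases such a boundary in one step. When $D=1$ and the map is continuous, every distal factor forces persistence, and on minimal subshifts so does every factor of zero entropy, for generic domains. Both one-dimensional statements fail when $D\geq2$.
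\end{abstract}

Two regions of a configuration can each be admissible for a subshift $\gA$, and yet be `out of phase' with one another. In \cite{P1}, Pivato measured the phase of a region with an eigenfunction of $\gA$, and called a mismatch a {\em dislocation}. His persistence theorem \cite[\S3.2]{P1} applies to a projectively transitive subshift, an almost everywhere (`\ae') continuous eigenfunction, and domains cut from a certain comeager set of configurations. It says that no cellular automaton $\Phi$ with $\Phi(\gA)=\gA$ can remove the dislocation, because the ratio of the two phases is conserved. An eigenfunction is an equivariant map to a rotation. Equivariant maps to other systems detect many more defects, so we ask:
\begin{enumerate}
\item\label{Q1} Which systems can replace rotations in Pivato's theorem?
\item\label{Q2} Does the answer change if the phase is an everywhere continuous function of the configuration?
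\item\label{Q3} What protects defects in weakly mixing subshifts, which have no nonconstant eigenfunctions? (A version of this question closes \cite[\S3.2]{P1}.)
\end{enumerate}

In \S\ref{S:phase} we define the phase of a domain, with values in any minimal distal system $Z$. In \S\ref{S:nil} we answer question \#\ref{Q1} completely for such $Z$, in every dimension (Theorem \ref{main}). In \S\ref{S:one} we answer question \#\ref{Q2} for $D=1$, and partly answer question \#\ref{Q3} (Theorem \ref{one}). In \S\ref{S:two} we show that these last results are special to one dimension (Theorem \ref{two}). The phase spaces $Z$ for which {\em every} dislocation persists are as follows.
\begin{center}
\begin{tabular}{l|l}
\ae-continuous phases, any $D$ & exactly the inverse limits of nilsystems\\
continuous phases, $D=1$ & all minimal distal systems\\
\quad the same, with $\gA$ minimal and generic domains & all factors of zero entropy\\
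continuous phases, $D\geq2$ & not all minimal distal systems
\end{tabular}
\end{center}

\parag{Background:}
The companion paper \cite{P2} obtains other persistence criteria from cocycles and homotopy groups. Later work has treated the statistics of defects \cite{HS} and their repair \cite{FMT}. We know of no earlier extension of the dislocation theorem beyond eigenfunctions.

Our questions turn out to concern {\em coalescence}, that is, whether endomorphisms of a system must be invertible. Parry and Walters \cite{PW} found a minimal distal system which is not coalescent, and the phase space in \S\ref{S:two} is modelled on theirs. Donoso, Durand, Maass and Petite \cite{DDMP} studied automorphisms of nilsystems by applying them to one face of a Host--Kra--Maass cube \cite{HKM}. The easy half of our Proposition \ref{joining} is their argument. The other half was suggested by the saturation theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}; we prove it directly for $\ZD$-actions. Other debts are noted where they arise.

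\subsubsection*{Preliminaries \& Notation}

\parag{Subshifts:}
We mostly keep the notation of \cite{P1}. Let $\N:=\{0,1,\ldots\}$ and $\dB(r):=[-r...r]^D$. The alphabet $\sA$ is finite, and $\sigma^\fv(\ba)_\fn:=a_{\fn+\fv}$. A cellular automaton (CA) has {\em radius} $r$ if $\Phi(\ba)_0$ depends only on $\ba_{\dB(r)}$. For a subshift $\gA$ and $\dY\subset\ZD$, the elements of $\gA_\dY:=\{\ba_\dY\,;\,\ba\in\gA\}$ are {\em admissible}. A {\em block} is a pattern on some $\dB(r)$. Let $\gA^*$ be the set of points with dense $\sigma$-orbit. We call $\gA$ {\em transitive} if $\gA^*\neq\emptyset$, in which case $\gA^*$ is comeager.

Let $\dY(R):=\{\fn\,;\,\fn+\dB(R)\subset\dY\}$. The set $\dY$ is {\em spacious} if no $\dY(R)$ is empty. The subshift $\gA$ is {\em projectively transitive} if $\bigcup_{\fn\in\dY}\sigma^{-\fn}(\gO)$ is dense whenever $\dY$ is spacious and $\gO\subset\gA$ is open and nonempty. This implies transitivity.

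\parag{Systems:}
A {\em system} is a compact metric space with a continuous $\ZD$-action, always written $T$; products carry the diagonal action. It is {\em minimal} if all orbits are dense, and {\em distal} if $\inf_\fn d(T^\fn z,T^\fn z')>0$ whenever $z\neq z'$. We use two standard facts \cite{Aus}, valid for any acting group.
\begin{description}
\item[(F1)] Products and subsystems of distal systems are distal, and every orbit closure in a distal system is minimal.
\item[(F2)] A factor map between minimal systems sends nonempty open sets to sets with nonempty interior. Hence preimages of comeager sets are comeager.
\end{description}
On $Z^\N$, we write $S(w_0,w_1,\ldots):=(w_1,w_2,\ldots)$. This map commutes with $T$.

\parag{Nilfactors:}
Let $Z$ be minimal. Let $\Q^{[d]}(Z)\subset Z^{\{0,1\}^d}$ be the closure of the set of cubes
\[
\bigl(T^{\eps_1\fn_1+\cdots+\eps_d\fn_d}z\bigr)_{\eps\in\{0,1\}^d},\qquad z\in Z,\quad \fn_1,\ldots,\fn_d\in\ZD.
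\]
We write $(z_1,z_2)\in\RP^{[\infty]}(Z)$ if $(z_1,z_2,\ldots,z_2)\in\Q^{[d]}(Z)$ for every $d\ge1$, where $z_1$ is at the vertex $\eps=0$. A {\em nilsystem} is an action by translations on a quotient of a nilpotent Lie group by a discrete cocompact subgroup. By the structure theorem of \cite{HKM,SY} (for $\ZD$, see \cite{GGY,GMV}),
\[
(z_1,z_2)\notin\RP^{[\infty]}(Z)\iff\text{some factor map from $Z$ to a nilsystem separates $z_1$ from $z_2$.}
\]
Thus $\RP^{[\infty]}(Z)$ is the diagonal exactly when $Z$ is an inverse limit of nilsystems. Our proofs use only the definition by cubes.

\section{Domains and Phases}\label{S:phase}

Let $\ba\in\sA^\ZD$. A {\em domain} of $\ba$ is a spacious set $\dY$ such that $\ba_\dY$ is admissible. It is {\em rich} if every admissible block occurs in $\ba$ inside $\dY$. Then each $\dY(R)$ is also rich, since an admissible block is the centre of larger ones. If $\Phi$ has radius $r$ and $\Phi(\gA)=\gA$, then $\dY(r)$ is a rich domain of $\Phi(\ba)$, since admissible blocks have admissible preimages. In particular, $\Phi(\gA^*)\subseteq\gA^*$.

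Richness is an explicit substitute for the genericity condition of \cite{P1}. Indeed, if $\gA$ is projectively transitive and $\dY$ is spacious, then each admissible block occurs inside $\dY$ for a dense open set of $\bx\in\gA$. Hence
\begin{equation}\label{rich.generic}
\{\bx\in\gA\,;\,\dY\text{ is a rich domain of }\bx\}\quad\text{is comeager.}
\end{equation}

Let $\dY_1,\dY_2$ be disjoint domains of $\ba$, and let $\Phi(\gA)\subseteq\gA$. The boundary between them is {\em permanent} if, for all $t,R\in\N$, the restriction of $\Phi^t(\ba)$ to $\dY_1(R)\cup\dY_2(R)$ is inadmissible. This implies that every $\Phi^t(\ba)$ has an essential defect in the sense of \cite{P1}, because each site of $\dY_i(rt+R)$ has an admissible $R$-neighbourhood in $\Phi^t(\ba)$. In particular, the defect is $\Phi$-persistent. Configurations with more than two domains are treated one pair at a time.

Let $\gA$ be transitive and let $Z$ be a minimal distal system. An {\em order parameter} is a continuous map $\pi:\gC\to Z$, defined on a comeager $\sigma$-invariant set $\gC\subseteq\gA$, such that $\pi\circ\sigma^\fn=T^\fn\circ\pi$ for all $\fn$. We speak of a {\em continuous order parameter} if $\gC=\gA$.

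\begin{example}\label{X:eigen}
Let $f$ be a nonzero \ae-continuous eigenfunction, as in \cite{P1}. There is an invariant comeager set $\gC\subseteq\gA^*$ on which $f$ is continuous and satisfies the eigenvalue equations. So $f$ is an order parameter, with values in a minimal rotation of a closed subset of a circle.\fin
\end{example}

\begin{lemma}\label{phase}
An order parameter agrees on $\gC\cap\gA^*$ with a continuous equivariant map $\gA^*\to Z$, which we also call $\pi$. If $\bx,\by\in\gA$ agree on a rich domain, then $\pi(\bx)=\pi(\by)$. For a continuous order parameter, agreement on any spacious set suffices.
\end{lemma}
\begin{proof}
Let $J\subset\gA\times Z$ be the closure of the graph of $\pi$. It is invariant, it projects onto $\gA$, and its fibre over $\bc\in\gC$ is $\{\pi(\bc)\}$. Suppose $(\bx,z),(\by,z')\in J$, where $\bx,\by$ agree on $\dY$. Under either hypothesis there are $\fn_j\in\dY(j)$ such that $\sigma^{\fn_j}(\bx)$ converges to some $\bc\in\gC$. Then $\sigma^{\fn_j}(\by)\to\bc$ as well, so $T^{\fn_j}z$ and $T^{\fn_j}z'$ both tend to $\pi(\bc)$. Distality gives $z=z'$. Taking $\bx=\by\in\gA^*$ and $\dY=\ZD$, we see that $J$ is the graph of a function over $\gA^*$. This function is continuous because $J$ is closed and $Z$ is compact.
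\end{proof}

We will work under either of two hypotheses.
\begin{description}
\item[(R)] $\Phi(\gA)=\gA$, and the domains under discussion are rich.
\item[(C)] $\Phi(\gA)\subseteq\gA$, and the order parameter is continuous.
\end{description}
In both cases a domain $\dY$ of $\ba$ has a well-defined {\em phase}, namely $\pi(\bx)$ for any $\bx\in\gA$ with $\bx_\dY=\ba_\dY$. A {\em dislocation} is a pair of disjoint domains with different phases.

\begin{remark}
Distality is the natural hypothesis here. Suppose a factor map $\pi:\gA\to Z$ identifies any two configurations which agree on a spacious set. For every idempotent $u$ of the enveloping semigroup, $\bx$ and $u\bx$ are proximal, so they agree on such a set. Hence all idempotents act trivially on $Z$, and $Z$ is distal \cite{Aus}.\fin
\end{remark}

The CA need not induce a map on $Z$. We therefore use the {\em history} $\Pi(\bx):=(\pi(\Phi^t\bx))_{t\in\N}$. It is continuous and equivariant on $\gA^*$ in case (R), and on $\gA$ in case (C). Let $W\subset Z^\N$ be the closure of its image. This is the orbit closure of $\Pi(\bx)$ for any $\bx\in\gA^*$, so it is minimal and distal by (F1). Since $S\circ\Pi=\Pi\circ\Phi$, minimality gives $S(W)=W$.

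\begin{lemma}\label{reduction}
Assume {\rm(R)} or {\rm(C)}, and let $\bx_i\in\gA$ agree with $\ba$ on the domain $\dY_i$, for $i=1,2$. If the boundary is not permanent, then $S^t\Pi(\bx_1)=S^t\Pi(\bx_2)$ for some $t\in\N$.
\end{lemma}
\begin{proof}
Suppose $\bb\in\gA$ agrees with $\Phi^t(\ba)$ on $\dY_1(R)\cup\dY_2(R)$. We may assume $R\geq rt$, where $r$ is the radius of $\Phi$. For every $s\in\N$, the configurations $\Phi^s(\bb)$ and $\Phi^{s+t}(\bx_i)$ agree on $\dY_i(R+rs)$, which is rich in case (R). By Lemma \ref{phase}, $\Pi(\bb)=S^t\Pi(\bx_i)$ for $i=1,2$.
\end{proof}

\section{Nilpotent Dislocations}\label{S:nil}

Our main result extends Pivato's theorem and shows that the extension is optimal.

\begin{thm}\label{main}
Let $D\geq1$, let $Z$ be a minimal distal system, and let $z_1\neq z_2$ be points of $Z$.
\begin{description}
\item[(a)] Suppose $(z_1,z_2)\notin\RP^{[\infty]}(Z)$. Let $\gA$ be any transitive subshift with a $Z$-valued order parameter, let $\Phi$ be a CA, and assume {\rm(R)} or {\rm(C)}. Then every boundary between domains of phases $z_1$ and $z_2$ is permanent.
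\item[(b)] Suppose $(z_1,z_2)\in\RP^{[\infty]}(Z)$. Then there is a projectively transitive subshift $\gA$ with a $Z$-valued order parameter, and a CA $\Phi$ with $\Phi(\gA)=\gA$, such that for any disjoint spacious sets $\dY_1,\dY_2$:
\begin{itemize}
\item[{\rm[i]}] Some configuration $\ba$ has rich domains $\dY_1,\dY_2$ of phases $z_1,z_2$, and yet $\Phi(\ba)\in\gA$.
\item[{\rm[ii]}] For any comeager $\gG\subseteq\gA$, some configuration $\ba$ has rich domains $\dY_1,\dY_2$ of different phases, each extending to an element of $\gG$, and yet $\Phi(\ba)\in\gA$.
\end{itemize}
The CA has twelve states and radius one, and depends only on $D$.
\end{description}
\end{thm}

By Example \ref{X:eigen} and \eqref{rich.generic}, part (a) for rotations gives the persistence of projective dislocations, and Remark \ref{conservation} gives the conservation of their displacement. Part (b)[ii] shows that, unless $Z$ is an inverse limit of nilsystems, no choice of a comeager set of domains can rescue the statement.

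\begin{example}
Let $\alpha$ be irrational, and let $T(\xi,\eta):=(\xi+\alpha,\eta+\xi)$ on $Z=(\mathbb R/\Z)^2$. This is a minimal nilsystem. Coding a generic orbit by whether $\eta\in[0,\frac12)$ gives a minimal subshift $\gB$, which is an almost one-to-one extension of $Z$. The transitive subshift $\gA:=\gB\times\{0,1\}^\Z$ carries many noninvertible CA. Its eigenfunctions ignore finite changes in the second component, by Lemma \ref{phase}, so they come from $\gB$ and depend only on $\xi$. A boundary between phases $(\xi,\eta)$ and $(\xi,\eta')$ with $\eta\neq\eta'$ thus has trivial displacement in the sense of \cite{P1}. By Theorem \ref{main}(a), it is permanent under every CA which maps $\gA$ into itself.\fin
\end{example}

\subsection{Phases which an Endomorphism can Merge}

\begin{prop}\label{joining}
Let $Z$ be minimal and distal, and let $z_1,z_2\in Z$. The following are equivalent.
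\begin{itemize}
\item[{\rm[i]}] $(z_1,z_2)\in\RP^{[\infty]}(Z)$.
\item[{\rm[ii]}] There is a minimal set $W\subset Z^\N$ with $S(W)=W$, and $w^1,w^2\in W$ with $w^i_0=z_i$ and $Sw^1=Sw^2$.
\item[{\rm[iii]}] There is a minimal system $W$, a factor map $p:W\to Z$, a continuous map $E:W\to W$ commuting with $T$, and $w^1,w^2\in W$ with $p(w^i)=z_i$ and $Ew^1=Ew^2$.
\end{itemize}
\end{prop}
\begin{proof}
Clearly [ii] implies [iii].

[iii]$\Rightarrow$[i]. As in \cite{DDMP}, we have
\begin{equation}\label{face}
c\in\Q^{[d]}(W)\quad\Longrightarrow\quad(c,Ec)\in\Q^{[d+1]}(W).
\end{equation}
Indeed, if $c=(T^{\sum\eps_i\fn_i}u)_\eps$, choose $\fm_j$ with $T^{\fm_j}u\to Eu$; then $(c,T^{\fm_j}c)\to(c,Ec)$. The general case follows by continuity.

Now $(w^1,w^2)\in\Q^{[1]}(W)$ by minimality. Suppose $c=(w^1,w^2,\ldots,w^2)\in\Q^{[d]}(W)$. Then $Ec$ is constant, so $T^{\fm_j}Ec\to(w^2,\ldots,w^2)$ for suitable $\fm_j$. By \eqref{face}, each $(c,T^{\fm_j}Ec)$ is in $\Q^{[d+1]}(W)$, and so is the limit $(w^1,w^2,\ldots,w^2)$. Use induction on $d$, and apply $p$.

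[i]$\Rightarrow$[ii]. Let $\Gamma:=\ZD\times\ZD$ act on $Z^\N$ by $(\fm,\fn)w:=(T^{\fm+t\fn}w_t)_{t\in\N}$. This action is distal. Let $N$ be the $\Gamma$-orbit closure of a constant sequence. It is $\Gamma$-minimal and contains all constant sequences. Let $\mathcal R$ be the closure of $\{(w,T^\fm w)\,;\,w\in N,\ \fm\in\ZD\}$; this is a symmetric relation. If $w=(T^{\fm+t\fn}z)_t$, then $Sw=T^\fn w$. By density, $(w,Sw)\in\mathcal R$ for all $w\in N$.

\Claim{1}{There is $u\in N$ whose $T$-orbit closure $W$ contains every $v$ with $(u,v)\in\mathcal R$.}
(Compare \cite{AG}.) For $U$ in a countable base of $N$, let $\Omega_U:=\bigcup_\fm T^\fm U$. By Baire's theorem, some $u$ avoids the boundaries of all the open sets $\Omega_U$. If $(u,v)\in\mathcal R$ and $v\in U$, then $u\in\overline{\Omega_U}$, so $u\in\Omega_U$. Thus the orbit of $u$ meets $U$.\eclaim{1}

The set $W$ is minimal by (F1), and it contains $Su$. Hence $S(W)=W$. Let $M\subset Z^2$ be the orbit closure of $(z_1,z_2)$, which is also minimal.

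\Claim{2}{For each $k\geq1$ there is $v\in W$ with $(v_0,u_0)\in M$ and $v_t=u_t$ for $1\leq t\leq k$.}
We use directional cubes \cite{CDM}, and a lifting argument of the kind found in \cite{SY,GGY}. Let $H_0:=\ZD\times\{0\}$, and let $H_t:=\{(t\fn,-\fn)\,;\,\fn\in\ZD\}$ for $1\leq t\leq k$. For $t\geq1$, the subgroup $H_t\subset\Gamma$ fixes coordinate $t$ of every sequence. Let $G:=\Gamma\times H_0\times\cdots\times H_k$ act on $N^{\{0,1\}^{k+1}}$, with $(\gamma,h_0,\ldots,h_k)$ acting at the vertex $\eps=(\eps_0,\ldots,\eps_k)$ by $\gamma+\sum\eps_ih_i$. Let $Q$ be the orbit closure of the constant cube $\bar u$; it contains all constant cubes. Write $p(w):=w_0$.

First we find $c\in Q$ with $p(c)=(z_1,z_2,\ldots,z_2)$. Let $q:=(k!)^D$ and $d:=(k+1)q$. By [i], there are $\zeta\in Z$ and $\fn_1,\ldots,\fn_d$ such that $\zeta$ is arbitrarily close to $z_1$, while $T^{\fn}\zeta$ is arbitrarily close to $z_2$ for every nonempty subsum $\fn$. Any $q$ vectors have a nonempty subsum in $k!\,\ZD$, by the pigeonhole principle. Choose $k+1$ such subsums $\fm_0,\ldots,\fm_k$, with disjoint index sets. The cube $(T^{\sum\eps_i\fm_i}\zeta)_\eps$ lies in $p(Q)$, since $\fm_t\in t\ZD$ for $1\le t\le k$. As $p(Q)$ is closed, $c$ exists.

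Call $c\in Q$ a {\em corner} if $p(c_\eps)$ has the same value for all $\eps\neq0$, and $(p(c_0),p(c_\eps))\in M$ for these $\eps$. We have just found a corner. Fix $i\in[0...k]$, and suppose $c$ is a corner with
\begin{equation}\label{straight}
c_\eps=u\quad\text{whenever $\eps_l=1$ for some $l<i$.}
\end{equation}
Let $\rho(\eps)$ be $\eps$ with its $i$th entry set to $1$, and let $G_i\subset G$ be the subgroup where $h_i=0$. The cube $(c_{\rho(\eps)})_\eps$ lies in the $G_i$-orbit closure of $\bar u$, because this is so for all $c\in G\bar u$. That orbit closure is minimal, by (F1). Hence there are $g_j\in G_i$ carrying $(c_{\rho(\eps)})_\eps$ to $\bar u$ in the limit. Passing to a subsequence, let $c':=\lim g_jc\in Q$.

Each $g_j$ acts in the same way at $\eps$ and at $\rho(\eps)$. Thus $c'_\eps=u$ whenever $c_\eps=c_{\rho(\eps)}$, and so $c'$ satisfies \eqref{straight} for $i+1$. For $\eps\neq0$ we have $p(c_\eps)=p(c_{\rho(\eps)})$, so $p(c'_\eps)=u_0$. Finally, $(p(c'_0),u_0)$ is a limit of translates of $(p(c_0),p(c_{\rho(0)}))$, so it lies in $M$. Hence $c'$ is a corner.

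After $k+1$ steps we get $(v,u,\ldots,u)\in Q$ with $(v_0,u_0)\in M$. In any cube of $Q$, two vertices adjacent in direction $t\geq1$ have the same $t$th coordinate, and two vertices adjacent in direction $0$ are $\mathcal R$-related. So $v_t=u_t$ for $1\leq t\leq k$, and $v\in W$ by Claim 1.\eclaim{2}

Letting $k\to\infty$, we get $v\in W$ with $Sv=Su$ and $(v_0,u_0)\in M$. Since $M$ is minimal, some limit $(w^1,w^2)$ of translates of $(v,u)$ has $w^i_0=z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If the boundary is not permanent, then Lemma \ref{reduction} gives condition [iii] of Proposition \ref{joining}, with $w^i=\Pi(\bx_i)$, $p(w)=w_0$ and $E=S^t$. Hence $(z_1,z_2)\in\RP^{[\infty]}(Z)$.
\end{proof}

\begin{remark}\label{conservation}
Formula \eqref{face} with $E=S^t$ is a conservation law. If the histories of $2^d$ domains form a $d$-cube in $W$, then their phases at times $0$ and $t$ together form a $(d+1)$-cube in $Z$. For $d=1$ the hypothesis always holds. For an eigenfunction $f$, the conclusion then reads $f(\Phi^t\bx_1)/f(\Phi^t\bx_2)=f(\bx_1)/f(\bx_2)$, which is the invariance of Pivato's displacement matrix.\fin
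\end{remark}

\subsection{Erasing the Other Dislocations}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $W,w^1,w^2$ from Proposition \ref{joining}[ii]. Fix $z_*\in Z$, and let $\fe:=(1,0,\ldots,0)$. Each site may hold a {\em right-mover}, a {\em left-mover}, and a {\em marker}, which is either {\em loud} or {\em silent}. This gives $2\cdot2\cdot3=12$ states. A marker is {\em doomed} if its site also holds both movers. The automaton $\Phi$ deletes all doomed markers, and then translates the right-movers by $\fe$ and the left-movers by $-\fe$.

An {\em event} of a configuration is a pair $(\fn,t)\in\ZD\times\Z$ with a marker at $\fn$, a right-mover at $\fn-t\fe$, and a left-mover at $\fn+t\fe$. A {\em message} is a triple $(\fn,t,k)$, with $t\geq0$ and $k\geq1$, such that $(\fn,t)$ and $(\fn+2^k\fe,t)$ are events with loud markers. For a configuration $\bx$ with finitely many particles, define the open set
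\[
U(\bx):=\bigl\{w\in W\ ;\ d(T^\fn w_t,z_*)<1/k\ \text{ for every message $(\fn,t,k)$ of $\bx$}\bigr\}.
\]
Note that $U(\sigma^\fv\bx)=T^\fv U(\bx)$. Call such an $\bx$ {\em legal} if all its events have $t\geq0$, each marker belongs to at most one event, and $U(\bx)\neq\emptyset$. Let $\gA$ be the closure of the set of legal configurations. We identify a block with its extension by empty sites. Deleting particles preserves legality, so the admissible blocks are exactly the legal ones.

\Claim{1}{$\Phi(\gA)=\gA$.}
Let $\bx$ be legal. The events of $\Phi(\bx)$ are the pairs $(\fn,t-1)$, where $(\fn,t)$ is an event of $\bx$ with $t\geq1$. So $U(\Phi\bx)\supseteq S(U(\bx))$, and $\Phi(\bx)$ is legal. If instead we move every mover one step backwards, we obtain $\by$ whose events are the pairs $(\fn,t+1)$. Then $\Phi(\by)=\bx$, and $U(\by)=W\cap S^{-1}U(\bx)$ is nonempty because $S(W)=W$. Now take closures.\eclaim{1}

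\Claim{2}{Let $\bx,\by$ be legal blocks, let $w\in U(\bx)$, and let $\dY$ be spacious. Then $\bx$ extends to a legal block $\bx^+$ with $w\in U(\bx^+)$, which contains a copy of $\by$ inside $\dY$.}
We add a copy of $\by$ centred at a distant site $\fv$. The particles of an event lie at sites $\fm,\fn,\fm'$ with $\fm+\fm'=2\fn$. If an event used particles from both blocks, then $\fv$ or $2\fv$ would lie in a fixed finite set. If a message used one event from each block, then $\fv$ would lie within a fixed distance of some $\pm2^k\fe$. So in a box of side $L$, only $O(\log L)$ choices of $\fv$ cause an overlap, a mixed event, or a mixed message. Since $W$ is minimal, the set of $\fv$ with $T^\fv w\in U(\by)$ is syndetic. Any large enough box deep inside $\dY$ therefore contains a suitable $\fv$.\eclaim{2}

In particular, $\gA$ is projectively transitive.

\Claim{3}{For $\bx\in\gA^*$, the compact sets $\overline{U(\bx_{\dB(r)})}$ decrease to a single point $\omega(\bx)$ as $r\to\infty$.}
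These sets are nested and nonempty. For any $t,k$, the six particles of a single message $(0,t,k)$ create exactly two events, and form a legal configuration. So $\bx$ has a message $(\fn,t,k)$ for some $\fn$. If $w,w'$ lie in the intersection, then $d(T^\fn w_t,T^\fn w'_t)\leq2/k$. Since $k$ is arbitrary and $Z$ is distal, $w_t=w'_t$.\eclaim{3}

It follows that $\omega$ is continuous and equivariant on $\gA^*$. Our order parameter is $\pi(\bx):=\omega(\bx)_0$.

Call two blocks on the same box, or two configurations, {\em twins} if they differ only in the loudness of doomed markers. If $\bx_1,\bx_2\in\gA$ are twins, and $\ba$ equals $\bx_1$ on $\dY_1$ and $\bx_2$ elsewhere, then $\Phi(\ba)=\Phi(\bx_1)\in\gA$. It remains to construct suitable twins.

\Claim{4}{Let $\bx,\bx'$ be legal twin blocks, with $w\in U(\bx)$, $w'\in U(\bx')$ and $Sw=Sw'$. Let $\by$ be a legal extension of $\bx$ with $w\in U(\by)$. Then $\by$ has a legal twin $\by'$ which extends $\bx'$ and has $w'\in U(\by')$.}
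Outside the box of $\bx'$, copy $\by$ but silence all doomed markers. Then $\by'$ has the same events as $\by$. A message of $\by'$ with $t=0$ is already a message of $\bx'$. A message with $t\geq1$ involves no doomed marker, since each marker has at most one event. So it is a message of $\by$, and $w'_t=w_t$.\eclaim{4}

[i] Start with two empty blocks. Use Claim 2 with $w^1$ to add an admissible block to the first inside $\dY_1$, and extend the second by Claim 4, with $w'=w^2$. Then exchange the roles of the indices $1$ and $2$. Running through all admissible blocks, on boxes which exhaust $\ZD$, we obtain twins $\bx_1,\bx_2\in\gA$ such that $\dY_i$ is a rich domain of $\bx_i$ and $\omega(\bx_i)=w^i$.

[ii] By \eqref{rich.generic}, we may assume that $\dY_1$ and $\dY_2$ are rich for every element of $\gG$, and that $\gG=\bigcap_j\gO_j$ with each $\gO_j$ open and dense. Let $\widetilde M\subset W^2$ be the orbit closure of $(w^1,w^2)$. It is minimal, and each $(w,w')\in\widetilde M$ has $Sw=Sw'$ and $w_0\neq w'_0$. Call legal twin blocks $\bx,\bx'$ {\em good} if $U(\bx)\times U(\bx')$ meets $\widetilde M$.

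Given good twins, (F2) says that the first projection of this intersection contains a nonempty open set $V$. Fix $w\in V$. By Claim 2, $\bx$ extends to a point of $\gA^*$ at which $\omega$ takes the value $w$. By Claim 3, a large central block $\by$ of this point has $U(\by)\subset V$. Extend $\by$ to a legal block whose cylinder lies in $\gO_j$; this only shrinks $U(\by)$. Any point of the new $U(\by)$ has an $\widetilde M$-partner in $U(\bx')$, so Claim 4 gives good twins $\by,\by'$ extending $\bx,\bx'$. Do this for each $j$ and for each twin in turn. The limits are twins $\bx_1,\bx_2\in\gG$. By Claim 3, $(\omega(\bx_1),\omega(\bx_2))\in\widetilde M$, so $\pi(\bx_1)\neq\pi(\bx_2)$.
\end{proof}

\section{Zero-Entropy Dislocations}\label{S:one}

The subshift just constructed stores its phase very sparsely. A continuous phase must instead be legible near every site. In one dimension, this leaves no room to store a new phase for each future time.

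\begin{thm}\label{one}
Let $\gA\subset\sA^\Z$ be a subshift, and let $\Phi$ be a CA with $\Phi(\gA)\subseteq\gA$.
\begin{description}
\item[(a)] If $\gA$ is transitive, then every dislocation of every continuous order parameter is permanent.
\item[(b)] Let $\gA$ be minimal, and let $\pi:\gA\to Z$ be a factor map onto any system of zero topological entropy. There is a comeager $\gG\subseteq\gA$, independent of $\Phi$, with the following property. If $\ba$ agrees with $\bx_1\in\gG$ on a left half-line and with $\bx_2\in\gG$ on a disjoint right half-line, and $\pi(\bx_1)\neq\pi(\bx_2)$, then the boundary is permanent.
\end{description}
\end{thm}

If $\gA$ itself has zero entropy, then it is well known that $\Phi$ has zero entropy on $\gA$; see \cite{Sh,BL} for related results. We need a statement about factors, when $\gA$ has any entropy. The standard entropy theory used below can be found in \cite{Dow}.

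\begin{prop}\label{almost}
Let $\Phi$ have radius $r\geq1$ and map $\gA\subset\sA^\Z$ into itself. Let $\Pi:\gA\to W$ be a factor map onto a minimal system, and let $S:W\to W$ be continuous, with $S\circ\Pi=\Pi\circ\Phi$. If $h_{\rm top}(W,T)<(\log2)/(2r)$, then $S^{-1}\{w\}$ is a singleton for a comeager set of $w\in W$.
\end{prop}
\begin{proof}
The map $S$ commutes with $T$, so it is onto. The set-valued map $w\mapsto S^{-1}\{w\}$ is upper semicontinuous, so its continuity points form a comeager set \cite{Fort}. Let $w_*$ be one of them.

\Claim{1}{The fibre $S^{-1}\{w_*\}$ is finite, and there is $\delta>0$ such that $d(T^nu,T^nv)\geq\delta$ for all $n\in\Z$ and all distinct $u,v$ in this fibre.}
Suppose the fibre has at least $k$ points. Then all fibres over a neighbourhood of $w_*$ contain $k$ uniformly separated points. Finitely many translates of this neighbourhood cover $W$. So there is $\delta>0$ such that {\em every} fibre contains $k$ points at mutual distances at least $\delta$. Choose $c$ so that the $\Pi$-image of each cylinder on $[-c...c]$ has diameter less than $\delta$.

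Taking preimages $t$ times, we find $k^t$ points, any two of which are $\delta$-apart after applying some $S^s$ with $s<t$. Their lifts to $\gA$ must differ on $[-rt-c\,...\,rt+c]$. Letting $t\to\infty$ gives $k\leq|\sA|^{2r}$.

We may thus take $k$ to be the size of the fibre. The fibre over $T^nw_*$ is $T^n(S^{-1}\{w_*\})$. It has exactly $k$ points, so these are $\delta$-separated.\eclaim{1}

Keep $\delta$ and $c$ as in this proof. Suppose the fibre contains points $u\neq v$, and let $K\subset W^2$ be the orbit closure of $(u,v)$. Each $(u',v')\in K$ has $Su'=Sv'$ and $d(u',v')\geq\delta$, and $(u',v')\mapsto Su'$ is a factor map from $K$ onto $W$. For each invariant probability measure on $K$, form the average of its two marginals. Let $\mathcal M$ be the compact set of measures so obtained. If a random point $w$ has its law in $\mathcal M$, then
\begin{equation}\label{half}
\Pr[\,w\in B\mid Sw\,]\leq\tfrac12\qquad\text{for each closed set $B$ of diameter less than $\delta$,}
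\end{equation}
because $B$ contains at most one member of each pair in $K$.

Invariant measures lift through factor maps, so every invariant measure on $W$ lies in $S(\mathcal M)$. By iteration and compactness, there is $\nu$ with $S^s\nu\in\mathcal M$ for all $s\in\N$. Lift $\nu$ to a $\sigma$-invariant measure $\mu$ on $\gA$. Let $\bx$ have law $\mu$, and put $w^{(s)}:=S^s\Pi(\bx)$ and $\xi_s:=\Phi^s(\bx)_{[-c...c]}$. Write $I$ for mutual information.

\Claim{2}{$I(\xi_s\,;w^{(s)}\mid w^{(s+1)})\geq\log2$ for all $s\in\N$.}
This quantity is the relative entropy of the law of $(\xi_s,w^{(s)})$, with respect to the coupling which makes them conditionally independent given $w^{(s+1)}$. Consider the event that $w^{(s)}$ lies in the $\Pi$-image of the cylinder of $\xi_s$. It has probability $1$ under the first law, and at most $\frac12$ under the second, by \eqref{half}.\eclaim{2}

The block $\xi:=\bx_{[-rt-c\,...\,rt+c]}$ determines $\xi_0,\ldots,\xi_{t-1}$. By the chain rule,
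\[
I(\xi\,;\Pi(\bx))\ \geq\ \sum_{s<t}I(\xi\,;w^{(s)}\mid w^{(s+1)})\ \geq\ t\log2.
\]
Divide by $2rt+2c+1$ and let $t\to\infty$. The left side tends to $h_\mu(\sigma)-h_\mu(\sigma\mid\Pi)$, which is $h_\nu(T)$ by the Abramov--Rokhlin formula. Thus $h_{\rm top}(W,T)\geq h_\nu(T)\geq(\log2)/(2r)$, a contradiction.
\end{proof}

The next lemma replaces Lemma \ref{phase} when the factor is not distal.

\begin{lemma}\label{halfline}
Let $\gA\subset\sA^\Z$ be minimal, and let $\Pi:\gA\to W$ be a factor map with $h_{\rm top}(W,T)=0$. For a comeager set of $\bx\in\gA$, every $\by\in\gA$ which agrees with $\bx$ on a half-line has $\Pi(\by)=\Pi(\bx)$.
\end{lemma}
\begin{proof}
By symmetry, consider left half-lines. Let $\gB_\eta$ be the closed set of $\bx$ for which some $\by\in\gA$ agrees with $\bx$ on $(-\infty...0]$ and has $d(\Pi\bx,\Pi\by)\geq\eta$. Each exceptional point lies in a translate of some $\gB_{1/j}$, so it suffices to show that these sets have empty interior.

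Suppose one of them does not. By minimality, there is $L$ such that every $\bx$ has $\sigma^m(\bx)\in\gB_{1/j}$ for some $m\in[0...L]$. By uniform continuity of $T,\ldots,T^L$, it follows that $\gB_\eta=\gA$ for some $\eta>0$. Choose $c\geq1$ so that configurations which agree on $[-c...c]$ have images less than $\eta/3$ apart.

Start with one configuration. At stage $s=0,\ldots,n-1$, keep each current configuration $\bx$, and add one more, $\by\in\gA$, which agrees with it on $(-\infty...sc]$ and has $d(T^{sc}\Pi\bx,T^{sc}\Pi\by)\geq\eta$. Later stages leave the coordinates up to $(s+1)c$ unchanged. Hence the $2^n$ final configurations have $(nc,\eta/3)$-separated images in $W$. This contradicts zero entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
{\bf(a)} The space $W$ of histories is minimal and distal, so it has zero entropy \cite{Parry}. By Proposition \ref{almost}, some $w_*\in W$ has a single $S$-preimage. If $Su=Sv$, choose $n_j$ with $T^{n_j}Su\to w_*$. Then $T^{n_j}u$ and $T^{n_j}v$ both converge to that preimage, so $u=v$ by distality. Thus $S$ is injective, and Lemma \ref{reduction} completes the proof.

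{\bf(b)} Define the history map $\Pi$ as before. Its image $W\subset Z^\N$ is minimal and has zero entropy. Let $\gG_0$ be the set of $\bx$ which satisfy the conclusion of Lemma \ref{halfline} and for which $\Pi(\bx)$ has a single $S$-preimage in $W$. By Proposition \ref{almost} and (F2), both $\gG_0$ and $\gG_\Phi:=\bigcap_{t\in\N}\Phi^{-t}(\gG_0)$ are comeager in $\gA$. There are only countably many CA preserving $\gA$, so $\gG:=\bigcap_\Phi\gG_\Phi$ is comeager.

If the boundary is not permanent, then for some $t$, a point $\bb\in\gA$ agrees with each $\Phi^t(\bx_i)$ on a half-line. Hence $S^t\Pi(\bx_1)=\Pi(\bb)=S^t\Pi(\bx_2)$. Each $S^s\Pi(\bx_1)$ has a single preimage, so descending from $s=t$ gives $\Pi(\bx_1)=\Pi(\bx_2)$. This contradicts $\pi(\bx_1)\neq\pi(\bx_2)$.
\end{proof}

\begin{remark}
(a) If $\gA$ is minimal with zero entropy, we can take $\pi$ to be the identity. Then {\em every} boundary between half-lines cut from distinct points of $\gG$ is permanent. This covers minimal weakly mixing subshifts of rank one, where the invariants of \cite{P1} are trivial.

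(b) Part (b) of the theorem also has a spectral form. Suppose a continuous function $f$ on $\gA$ has singular spectral measure with respect to every ergodic measure. The orthocomplement of the Pinsker factor has Lebesgue spectrum \cite{RS}, so the factor $\pi(\bx):=(f(\sigma^n\bx))_{n\in\Z}$ has zero entropy. Thus singular continuous spectrum protects domain boundaries, as point spectrum does.\fin
\end{remark}

\section{Transient Dislocations in Higher Dimensions}\label{S:two}

In the plane, a piece of information which is needed everywhere at time $t$ can be stored with density about $t^{-2}$, and these densities are summable. We deliver such information through a network like the H-trees used to distribute clock signals in circuits.

\begin{thm}\label{two}
Let $D\geq2$. There is a minimal subshift $\gA\subset\sA^\ZD$ with a continuous order parameter $\pi$, a CA $\Phi$, and a permutation $\iota$ of $\sA$, such that $\Phi(\gA)=\iota(\gA)=\gA$ and, for every $\bx\in\gA$:
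\begin{description}
\item[(a)] $\pi(\iota\bx)\neq\pi(\bx)$.
\item[(b)] $\Phi(\ba)=\Phi(\bx)$ whenever $\ba$ agrees at each site with $\bx$ or with $\iota\bx$.
\end{description}
\end{thm}

Every comeager set contains a pair $\{\bx,\iota\bx\}$. So both parts of Theorem \ref{one} fail for $D\geq2$, whatever the shape of the domains.

\begin{proof}
We take $D=2$; for larger $D$, extend all configurations constantly in the other directions. For $m\geq1$, let $L_m:=4^m$, and choose a prime $P_m$ with $8L_m<P_m<16L_m$. Choose powers of two $R_m\geq L_m$ such that, with $M_m:=2^mR_m$, we have $R_{m+1}\geq M_mP_1\cdots P_m$.

\medskip\noindent{\em The phase space.} Let $\dT:=\mathbb R/\Z$. For $\fn=(n_1,n_2)$, let $\kappa_m(\fn):=1$ if $P_m$ divides $\lfloor n_1/M_m\rfloor$, and $\kappa_m(\fn):=0$ otherwise. Let
\[
h_m(\fn):=\kappa_m(\fn)\,2^{-m}\lfloor n_1/R_m\rfloor\ \in\ \dT .
\]
The values of $h_m$ at adjacent sites differ by at most $2^{-m}$ in $\dT$. Let $K:=\Z_2^2\times\prod_m\Z/P_m$, where $\Z_2$ denotes the $2$-adic integers. Embed $\Z^2$ densely in $K$ by $\fn\mapsto(n_1,n_2,(n_1\bmod P_m)_m)$. Then $\kappa_m$ and $h_m$ extend to locally constant functions on $K$. Let $\beta:=(0,0,(M_m)_m)$. For these two functions, adding $\beta$ has the same effect as adding $M_m$ to $n_1$. On $W:=K\times\dT^\N$, define
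\begin{align*}
T^\fn(g,y)&:=\Bigl(g+\fn,\ \bigl(y_t+\textstyle\sum_m[h_m(g+t\beta+\fn)-h_m(g+t\beta)]\bigr)_{t\in\N}\Bigr),\\
S(g,y)&:=\bigl(g+\beta,\ (y_{t+1})_{t\in\N}\bigr).
\end{align*}
The series converge uniformly. So $T$ is a continuous action, and it commutes with $S$. It is distal, being a group extension of a rotation.

\Claim{1}{$W$ is minimal.}
Fix $s\in\N$ and $\theta\in[0,1)$. The integers $n\in[0,M_mP_m)$ with $\lfloor n/M_m\rfloor\equiv-s\pmod{P_m}$ and $\lfloor n/R_m\rfloor\equiv\lfloor2^m\theta\rfloor\pmod{2^m}$ form an interval of length $R_m$. Choose one divisible by $M_{m-1}P_1\cdots P_{m-1}$, and let $\fn:=(n,0)$. We have $h_j(t\beta)=0$ for all $j$, and $h_j(t\beta+\fn)=0$ for $j\neq m$. Also, $h_m(t\beta+\fn)$ is $2^{-m}\lfloor2^m\theta\rfloor$ if $t\equiv s\pmod{P_m}$, and is $0$ otherwise.

Letting $m\to\infty$, we see that the orbit closure of $(0,y)$ contains the point obtained by adding $\theta$ to $y_s$ alone. Any nonempty closed invariant set meets the fibre over $0$, so it contains that fibre. It then contains the fibres over the dense set $\Z^2$.\eclaim{1}

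\noindent{\em The network.} A {\em type} is a pair $(m,i)$ with $m\geq1$ and $i\in\Z/2^m$; its {\em level} is $m$. Partition $\Z$ into residue classes $C_{m,i}$ modulo $L_m$, one for each type. To do so, take the types in order of level, and always use the class of an uncovered integer of least absolute value. This is possible because $\sum_m2^m/L_m=1$.

The {\em nodes} of type $(m,i)$ are the points of $C_{m,i}\times C_{m,i}$. There is exactly one in each {\em $m$-square} $L_m\fn+[0...L_m)^2$. For a node $\fv$ of type $(m,i)$ and $\eps\in\{0,1\}$, let $\fv^\eps$ be the node in the same $(m+1)$-square which has type
\[
\bigl(m+1,\ 2(i+\eps\lfloor v_1/R_m\rfloor)\bigr).
\]

Two sites at $\ell^1$-distance $d$ are joined by a standard walk of any length $\ell\geq d$: go $\lfloor(\ell-d)/2\rfloor$ steps to the right and back, pause once if $\ell-d$ is odd, then move horizontally, then vertically. The distance from $\fv^\eps$ to $\fv$ is less than $8L_m$, hence less than both $P_m$ and $P_{m+1}-P_m$. Let $\gamma_{\fv,\eps}$ be the loop which follows the standard walk of length $P_m$ from $\fv^\eps$ to $\fv$, and returns by reversing the one of length $P_{m+1}-P_m$. Its {\em owner} is $\fv^\eps$. In addition, each node of level $m$ owns the standard walk of length $P_m$ from itself to itself. Thus a node of level $m$ owns between one and nine loops, all of length $P_m$.

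Each loop visits each site a bounded number of times. The loop $\gamma_{\fv,\eps}$ stays in the row of $\fv^\eps$ and the column of $\fv$, within distance $O(L_m)$ of both nodes, and the additional loops stay in their owners' rows. Each row or column contains nodes of only one type, spaced $L_m$ apart if the level is $m$. Hence the total number of visits to a site is bounded.

\medskip\noindent{\em The automaton.} Let $\gamma$ be a loop whose owner $\fv$ has level $m$. For $0\leq t<P_m$, put a {\em register} $(\gamma,t)$ at the site $\gamma(t)$, holding a {\em data bit} and a {\em clock bit}. In one time step, $(\gamma,t)$ copies $(\gamma,t+1)$ if $t<P_m-1$. The last register copies the clock bit $\eps$ of $(\gamma,0)$, and the data bit of $(\gamma_{\fv,\eps},P_m)$. The three registers it may consult all lie at $\fv$.

The symbol at a site $\fn$ lists the registers there, ordered first by the level of the owner, and then by a fixed translation-invariant rule. For each register it records the two bits, whether $t=0$, and the addresses (relative site and place in the list) of the registers it consults. The symbol also records the parities of the $2$-adic valuations of $3n_1+1$ and $3n_2+1$. This needs only a finite alphabet $\sA$.

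Let $\Phi$ be the radius-one CA which performs the update above and leaves everything except the register bits unchanged. The update never uses the data bit of a register with $t=0$. We may therefore let $\Phi$ read all such bits, and all missing registers, as $0$. Let $\iota$ flip all such bits. Then (b) holds for every $\bx\in\sA^{\Z^2}$.

\medskip\noindent{\em The subshift.} For $w=(g,y)\in W$, define
\[
\theta_m(w):=y_0-\sum_{j<m}h_j(g),\qquad
F_{m,i}(w):=\Bigl(\mathbf 1_{[0,1/2)}\bigl(\theta_m(w)+i2^{-m}\bigr),\ \kappa_m(g)\Bigr).
\]
Call $w$ {\em regular} if both $2$-adic coordinates of $g$ vanish, and no $\theta_m(S^tT^\fn w)$ is a dyadic rational. For such $g$, this excludes only countably many values of each $y_t$. If $w$ is regular, then so is $Sw$. Moreover, $\theta_m(T^\fn w)$ depends on $\fn$ only through the values $h_j(g+\fn)$ with $j\geq m$. Therefore, for regular $w$,
\begin{equation}\label{squares}
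\theta_m(T^\fn w)\ \text{ and }\ F_{m,i}(T^\fn w)\ \text{ are constant as $\fn$ ranges over an $m$-square.}
\end{equation}
Let $\bx^w$ be the configuration of the network in which each register $(\gamma,t)$ holds $F_{m,i}(S^tT^\fv w)$, where $\fv$ is the owner of $\gamma$ and $(m,i)$ is its type.

\Claim{2}{$\Phi(\bx^w)=\bx^{Sw}$ for regular $w$.}
Only the last register of a loop needs checking. It should receive $F_{m,i}(T^\fv u)$, where $u:=S^{P_m}w$. The required clock bit is $\kappa_m(g+\fv+P_m\beta)=\kappa_m(g+\fv)=:\eps$, which is that of $(\gamma,0)$. By \eqref{squares},
\[
\theta_m(T^\fv u)+i2^{-m}\ =\ \theta_{m+1}(T^{\fv^\eps}u)+2^{-m}\bigl(i+\eps\lfloor v_1/R_m\rfloor\bigr).
\]
So the required data bit is that of $(\gamma_{\fv,\eps},P_m)$.\eclaim{2}

Fix a regular $w$, and let $\gA$ be the orbit closure of $\bx^w$.

\Claim{3}{The rule $\sigma^\fn(\bx^w)\mapsto T^\fn w$ extends to a factor map $\pi:\gA\to W$, and $\pi^{-1}\{u\}=\{\bx^u\}$ for every regular $u$.}
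Suppose $\sigma^{\fn_j}(\bx^w)$ and $\sigma^{\fn'_j}(\bx^w)$ have the same limit. We must show that $d(T^{\fn_j}w,T^{\fn'_j}w)\to0$. If an integer $n-n'$ has valuation $s$, choose $l\in[0,2^{s+2})$ so that $3(n+l)+1$ has valuation $s+1$; then $3(n'+l)+1$ has valuation $s$. So the recorded parities force $\fn_j-\fn'_j\to0$ in $\Z_2^2$.

Fix $m$. Translation by $M_m\Z^2$ preserves the loops with owners of level at most $m$, and the places of their registers in the lists. The registers of the level-$m$ nodes in the $m$-square of $\fn_j$ lie within distance $O(L_m)$ of $\fn_j$. So for large $j$, \eqref{squares} gives
\[
F_{m,i}(S^tT^{\fn_j}w)=F_{m,i}(S^tT^{\fn'_j}w)\qquad\text{for all $i$ and all $t<P_m$.}
\]
The first coordinates of $\fn_j$ and $\fn_j'$ agree modulo $M_m$, and the clock bits then show that they agree modulo $P_m$. As $m$ is arbitrary, $\fn_j-\fn'_j\to0$ in $K$. The data bits determine $\theta_m$ to within $2^{-m}$. Hence, for large $j$, the $y_t$-coordinates of $T^{\fn_j}w$ and $T^{\fn'_j}w$ are within $2^{-m}$ for all $t<P_m$. So $\pi$ is well defined and continuous, and it is onto by Claim 1.

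Now suppose $T^{\fn_j}w\to u$, where $u$ is regular. Then $\fn_j\to0$ in $\Z_2^2$. Fix a site $\fn$. The rows and columns within distance one of $\fn$ involve finitely many levels, so for large $j$ the network looks the same at $\fn+\fn_j$ as at $\fn$. By regularity, each $F_{m,i}$ is continuous at each $S^tT^\fv u$, so the contents of the registers also converge. Thus $\sigma^{\fn_j}(\bx^w)\to\bx^u$.\eclaim{3}

A minimal subset of $\gA$ maps onto $W$, so it contains $\bx^w$. Hence $\gA$ is minimal. By Claims 2 and 3, $\Phi(\bx^w)\in\gA$, so $\Phi(\gA)=\gA$. Let $\tau:W\to W$ add $\frac12$ to $y_0$. Then $\tau$ commutes with $T$, the point $\tau w$ is regular, and $\iota(\bx^w)=\bx^{\tau w}$. Hence $\iota(\gA)=\gA$ and $\pi\circ\iota=\tau\circ\pi$, which gives (a).
\end{proof}

\subsection*{Conclusion}

In the setting of \cite[\S3.2]{P1}, nilfactors account for all the distal dislocations which are guaranteed to persist. For continuous phases in one dimension, an entropy bound protects many more. We have not settled the following questions.
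\begin{enumerate}
\item For $D\geq2$, which minimal distal systems force persistence for all {\em continuous} order parameters? Inverse limits of nilsystems do, and the system of \S\ref{S:two} does not.
\item Can the subshift in Theorem \ref{two} be chosen of finite type?
\item Let $\gA\subset\sA^\Z$ be minimal, with positive entropy. Is there a comeager set $\gG$ such that every essential boundary between half-lines cut from $\gG$ is permanent? Theorem \ref{one}(b) covers the boundaries which some zero-entropy factor detects.
\end{enumerate}

\end{document}
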